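\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\DL}{\mathit{DL}}
\newcommand{\pl}{\partial_{||}}
\newcommand{\non}{{\sim}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\ngt}{\mathit{neg}}
\newcommand{\nd}{\mathit{nd}}
\newcommand{\app}{\mathit{app}}
\newcommand{\dis}{\mathit{dis}}
\newcommand{\str}{\mathit{str}}
\newcommand{\val}{\mathit{val}}
\newcommand{\mi}[1]{\mathit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Simulating Conventional Defeasible Reasoning\\ in a Scalable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
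\maketitle

\begin{abstract}
Applications of defeasible reasoning usually keep their rules fixed while the data varies.
The logic $\DL(\pl)$ was designed for such applications when the data is large.
It is known to simulate the conventional logic $\DL(\partial)$ on fixed data,
and its designers asked whether it can do so when facts may be added.
We show that it can, by an explicit linear-time transformation,
and that the converse simulation fails even for positive conclusions.
We also determine the limits of this result.
It fails when a single defeasible rule may be added.
If the simulation may not use contradictions among its auxiliary propositions,
its worst-case size is exactly quadratic.
For rules with variables there is no data-independent simulation, even without recursion,
but there is one once an enumeration of the constants is supplied.
\end{abstract}

\section{Introduction}

Data gathered from many sources is often incomplete or contradictory,
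and defeasible logics offer a computationally simple way to draw conclusions from it.
The conventional logic $\DL(\partial)$ \citep{ABGM01} has linear complexity in the propositional case \citep{Maher01},
and its stratified fragment has been implemented in parallel \citep{Tach12}.
Its inference rules, however, depend on negative conclusions, which are very numerous over large data.
For this reason \citet{sdl} introduced $\DL(\pl)$, in which positive conclusions are obtained from three successive closures
and no negative conclusion has to be derived.

The two logics draw different conclusions from the same theory,
so it is natural to ask whether knowledge written for one can be rewritten for the other.
\citet{Maher12} formalized such questions as simulation in the presence of additions.
He observed that simulation without additions is too coarse, since the simulating theory may simply list the answers,
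and proposed polynomial simulation with respect to addition of facts as the measure of expressiveness.
Under this measure $\DL(\partial)$ and its three standard variants are equally expressive \citep{Maher13}.

Less is known about $\DL(\pl)$.
\citet[Theorems 9 and 10]{sdl} proved that it is strictly more expressive than $\DL(\partial)$ when there are no additions,
and that it does not simulate $\DL(\partial)$ with respect to addition of rules.
Their simulation first computes all consequences of the given theory.
They left open both the case of added facts and the construction of a transformation.
Later work compiled $\DL(\pl)$ to Datalog with negation \citep{Maher21a},
and identified restricted classes of theories on which it agrees with, or approximates, $\DL(\partial)$ \citep{Maher21b}.
To our knowledge the two problems have remained open.

In this work we solve both.
We give a linear-time transformation of arbitrary propositional theories from $\DL(\partial)$ to $\DL(\pl)$
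that preserves all positive and negative conclusions under every addition of facts.
The method also characterizes the mappings from facts to conclusions that $\DL(\pl)$ can express.
We then settle three possible strengthenings: adding rules, avoiding auxiliary contradictions, and allowing variables.

Section~\ref{sec:dl} recalls the logics and the notion of simulation.
The transformation is defined in Section~\ref{sec:trans},
while Section~\ref{sec:props} states the results.
Section~\ref{sec:conc} concludes.
The appendices contain the proofs.

\section{Defeasible Logics}\label{sec:dl}

A \emph{defeasible theory} $D=(F,R,>)$ has a finite set $F$ of literals, called facts,
a finite set $R$ of labelled rules, and an acyclic superiority relation $>$ on $R$.
A rule $r$ has a finite set $B(r)$ of literals as its body and a literal as its head.
It is strict ($\to$), defeasible ($\Rightarrow$), or a defeater ($\leadsto$).
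We write $R[q]$ for the rules with head $q$, $R_s[q]$ for the strict ones among them,
and $R_{sd}[q]$ for those that are not defeaters.
The complement of a literal $q$ is $\non q$.
The set of propositions of $D$ is $\Sigma(D)$, and the size $|D|$ is its number of symbols.
Theories are propositional except in Section~\ref{sec:fo} and Appendix~\ref{app:fo}.

Conclusions have the form $+d\,q$ or $-d\,q$, where $d$ is a tag.
A rule is \emph{$d$-applicable} if $+d\,a$ has been derived for every $a$ in its body,
and \emph{$d$-discarded} if $-d\,a$ has been derived for some $a$ in its body.
The consequences of $D$ in $\DL(\partial)$ form the least set closed under the following inference rules.

\begin{description}
\item[$+\Delta q$:] $q\in F$, or some rule in $R_s[q]$ is $\Delta$-applicable.
\item[$-\Delta q$:] $q\notin F$, and every rule in $R_s[q]$ is $\Delta$-discarded.
\item[$+\partial q$:] (1) $+\Delta q$, or all of the following hold:
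(2.1) some rule in $R_{sd}[q]$ is $\partial$-applicable;
(2.2) $-\Delta\non q$;
(2.3) each $s\in R[\non q]$ is $\partial$-discarded, or has $t>s$ for some $\partial$-applicable $t\in R_{sd}[q]$.
\item[$-\partial q$:] (1) $-\Delta q$, and one of the following holds:
(2.1) every rule in $R_{sd}[q]$ is $\partial$-discarded;
(2.2) $+\Delta\non q$;
(2.3) for some $\partial$-applicable $s\in R[\non q]$, every $t\in R_{sd}[q]$ with $t>s$ is $\partial$-discarded.
\end{description}

The logic $\DL(\pl)$ \citep{sdl} has the same rules for $\Delta$.
It computes all $\Delta$ conclusions, then all $+\lambda$ conclusions, and then all $\pl$ conclusions.
Each ``not'' below therefore refers to a closure that is already complete.

\begin{description}
\item[$+\lambda q$:] (1) $+\Delta q$, or both of the following hold:
(2.1) some rule in $R_{sd}[q]$ is $\lambda$-applicable;
(2.2) not $+\Delta\non q$.
\item[$+\pl q$:] (1) $+\Delta q$, or all of the following hold:
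(2.1) some rule in $R_{sd}[q]$ is $\pl$-applicable;
(2.2) not $+\Delta\non q$;
(2.3) each $\lambda$-applicable $s\in R[\non q]$ has $t>s$ for some $\pl$-applicable $t\in R_{sd}[q]$.
\item[$-\pl q$:] (1) $-\Delta q$, and one of the following holds:
(2.1) every rule in $R_{sd}[q]$ is $\pl$-discarded;
(2.2) $+\Delta\non q$;
(2.3) for some $\lambda$-applicable $s\in R[\non q]$, every $t\in R_{sd}[q]$ with $t>s$ is $\pl$-discarded.
\end{description}

A tag $d$ is \emph{coherent} if no theory has both consequences $+d\,q$ and $-d\,q$.
It is \emph{consistent} if $+d\,q$ and $+d\,\non q$ together imply $+\Delta q$ and $+\Delta\non q$.
The tags $\Delta$ and $\partial$ have both properties,
as do the main tags of the variants $\DL(\partial^*)$, $\DL(\delta)$ and $\DL(\delta^*)$ \citep{BAGM10}.
The tag $\pl$ is consistent, and $+\pl q$ implies $+\lambda q$ \citep{sdl}.

\begin{example}\label{ex:amb}
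The standard example of ambiguity is the theory
\[
\Rightarrow a \qquad \Rightarrow\neg a \qquad \Rightarrow e \qquad a\Rightarrow\neg e
\]
with no superiority statements.
In $\DL(\partial)$ we obtain $-\partial a$, so the last rule is discarded and $+\partial e$ follows.
In $\DL(\pl)$ we obtain $+\lambda a$, so the last rule still opposes $e$ and $-\pl e$ follows.
\end{example}

The sum $D+A$ of two theories is their componentwise union.
Given $D$ and $D'$, an addition $A$ is \emph{modular} if $\Sigma(A)\cap\Sigma(D')\subseteq\Sigma(D)$
and its labels occur in neither theory.
We say $D'$ \emph{simulates} $D$ with respect to a class of additions if, for every modular $A$ in the class,
$D+A$ and $D'+A$ have the same consequences over $\Sigma(D+A)$, each theory being read in its own logic.
The comparison covers $+\Delta$, $-\Delta$, and both signs of the main tags, which are identified with each other.
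One logic is \emph{strictly less expressive} than another if each of its theories has a simulation in the other, but not conversely.
These are the definitions used by \citet{sdl}.

We say $D'$ \emph{positively simulates} $D$ if the same holds when only positive conclusions are compared.
All our constructions are full simulations.
All our impossibility results and lower bounds for simulation hold even for positive simulation.

\section{A Linear Transformation}\label{sec:trans}

Fix a theory $D=(F,R,>)$ and let $L$ be the set of literals over $\Sigma(D)$.
For each $q\in L$ we use new propositions $\yes_q$, $\no_q$, $\pos_q$, and so on.
The propositions with subscripts $q$ and $\non q$ are distinct, and are not complements of each other.

The transformed theory first records in $\yes_q$ and $\no_q$ whether $+\Delta q$ holds.
It then runs the proof theory of $\DL(\partial)$ as a conflict-free program on these inputs.
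Finally, it transfers the results to the literals of $L$.
The main difficulty is that these literals serve both as inputs and as outputs,
so their $\lambda$ conclusions must be kept from flowing back into the program.

\subsection{Encoding the Inference Rules}

Encoding defeasible inference in a logic program is a familiar technique \citep{ABGM06}.
We need an encoding without negation, so negative conclusions get their own atoms.
The atoms $\nd_q$, $\pos_q$ and $\ngt_q$ stand for $-\Delta q$, $+\partial q$ and $-\partial q$.
For $q\in L$ and $r\in R$ we take
\begin{align*}
\nd_q &\leftarrow \no_q\wedge\bigwedge_{r\in R_s[q]}\ \bigvee_{a\in B(r)}\nd_a,
\qquad \app_r\leftarrow\bigwedge_{a\in B(r)}\pos_a,
\qquad \dis_r\leftarrow\bigvee_{a\in B(r)}\ngt_a,\\
\pos_q &\leftarrow \yes_q\vee\Bigl[\Bigl(\bigvee_{r\in R_{sd}[q]}\app_r\Bigr)\wedge\nd_{\non q}\wedge
 \bigwedge_{s\in R[\non q]}\Bigl(\dis_s\vee\bigvee_{t\in R_{sd}[q],\,t>s}\app_t\Bigr)\Bigr],\\
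\ngt_q &\leftarrow \nd_q\wedge\Bigl[\Bigl(\bigwedge_{r\in R_{sd}[q]}\dis_r\Bigr)\vee\yes_{\non q}\vee
 \bigvee_{s\in R[\non q]}\Bigl(\app_s\wedge\bigwedge_{t\in R_{sd}[q],\,t>s}\dis_t\Bigr)\Bigr].
\end{align*}
Name every compound subformula by a new atom, with one clause for a conjunction and one clause per disjunct for a disjunction.
This gives a definite program $H_D$.
Each literal, rule, body occurrence and superiority statement of $D$ contributes a bounded number of symbols,
so $H_D$ can be written in time $O(|D|)$.

\subsection{The Transformed Theory}\label{sec:T}

Let $H$ be a definite program over new atoms, in which the \emph{inputs} $\yes_q,\no_q$ do not occur as heads.
It shares only its inputs and its \emph{outputs} $\pos_q,\ngt_q$ with the rules below.
The theory $T(D,H)$ has the following parts, where $q$ ranges over $L$.

\begin{enumerate}
\item \emph{Base.}
The facts $F$; a rule $B\to\str_q$ for each strict rule $B\to q$ of $D$; and the rules
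\[
a_q:\ \str_q\to q \qquad\qquad \leadsto\neg\str_q \qquad\qquad u\Rightarrow u .
\]
\item \emph{Negative inputs.}
The rules $\Rightarrow\no_q$ and $q\to\neg\no_q$, the first being superior to the second.
\item \emph{Positive inputs.}
The rule $q\to\yes_q$ and the fact $\neg\yes_q$.
\item \emph{Program.}
The clauses of $H$, written as defeasible rules.
\item \emph{Values.}
The rules
\[
\pos_q\Rightarrow\val_q \qquad\qquad u\Rightarrow\val_q \qquad\qquad \ngt_q\leadsto\neg\val_q .
\]
\item \emph{Outputs.}
The rules
\[
b_q:\ \val_q\Rightarrow q \qquad\qquad c_q:\ \val_q,u\Rightarrow q
\]
with $b_q>a_{\non q}$, $\ c_q>a_{\non q}$ and $c_q>b_{\non q}$.
\end{enumerate}

The superiority relation is acyclic, and the construction takes time $O(|D|+|H|)$.
We write $T(D)$ for $T(D,H_D)$.

Part 2 is the device of \citet{Maher12,Maher13} for detecting strict conclusions.
It does not provide a usable positive input, because $\lambda$ ignores superiority.
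Part 3 supplies one: the fact $\neg\yes_q$ disables clause (2) of $+\lambda$,
so only a strict proof of $q$ can reach $\yes_q$.
The proposition $u$ is never decided.
It is used to leave $q$ undecided when $\DL(\partial)$ does so.

\begin{example}
Let $D$ be the theory of Example~\ref{ex:amb}.
In $T(D)$ every $\no_q$ is proved and no $\yes_q$ is.
The program derives $\ngt_a$ and then $\pos_e$, so we obtain $+\pl\val_e$ and $+\pl e$.
If the fact $a$ is added, then $\yes_a$ is proved.
The program now derives $\pos_a$ and $\ngt_e$, and we obtain $-\pl\val_e$ and $-\pl e$.
Both outcomes agree with $\DL(\partial)$.
\end{example}

\section{Properties of the Simulation}\label{sec:props}

We consider in turn the additions that a simulation can tolerate,
the size that it requires, and its extension to rules with variables.

\subsection{Relative Expressiveness}

Our main result extends Theorem 9 of \citet{sdl} from the empty addition to all additions of facts.
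The proofs for this subsection are in Appendix~\ref{app:exp}.

\begin{theorem}\label{thm:main}
$\DL(\partial)$ is strictly less expressive than $\DL(\pl)$ with respect to addition of facts.
In detail,
\begin{itemize}
\item for every theory $D$ in $\DL(\partial)$, the theory $T(D)$ in $\DL(\pl)$ simulates $D$ with respect to addition of facts,
and is computed in time $O(|D|)$;
\item there is a four-rule theory in $\DL(\pl)$ that no theory in $\DL(\partial)$ positively simulates with respect to addition of facts.
\end{itemize}
\end{theorem}

The linear bound is optimal, since a simulation of $n$ facts must mention all of them.
The second part also strengthens the earlier separation, whose argument depends on comparing $-\Delta$ conclusions.

The correctness of the transformation uses few properties of $\DL(\partial)$.
For $A\subseteq L$, let $\Delta^+_A$ and $\Delta^-_A$ be the sets of $q\in L$ for which $D+A$ has the consequence $+\Delta q$ and $-\Delta q$, respectively.
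A \emph{behaviour} over $D$ assigns two sets $P_A,N_A\subseteq L$ to each $A\subseteq L$.
A theory $D'$ \emph{realizes} it if, for every $A\subseteq L$, the literals of $L$ that $D'+A$ derives with
$+\Delta$, $-\Delta$, $+\pl$ and $-\pl$ are exactly $\Delta^+_A$, $\Delta^-_A$, $P_A$ and $N_A$.

\begin{theorem}\label{thm:char}
A behaviour over $D$ is realized by a theory in $\DL(\pl)$ if and only if, for all $A,A'\subseteq L$ and $q\in L$,
\begin{itemize}
\item[\rm(B1)] if $\Delta^+_A=\Delta^+_{A'}$ then $P_A=P_{A'}$ and $N_A=N_{A'}$;
\item[\rm(B2)] $\Delta^+_A\subseteq P_A$, $\ N_A\subseteq\Delta^-_A$ and $P_A\cap N_A=\emptyset$;
\item[\rm(B3)] if $q\in P_A$ and $\non q\in P_A$ then $q\in\Delta^+_A$;
\item[\rm(B4)] if $q\in\Delta^-_A$ and $\non q\in\Delta^+_A$ then $q\in N_A$.
\end{itemize}
\end{theorem}

For a single $A$, conditions (B2)--(B4) describe the table of outcomes found by \citet{sdl}.
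The theorem says that, given the strict conclusions, these outcomes can be chosen independently for different strict closures.
The method applies equally to the other conventional logics.

\begin{corollary}\label{cor:others}
Theorem~\ref{thm:main} also holds for $\DL(\partial^*)$, $\DL(\delta)$ and $\DL(\delta^*)$ in place of $\DL(\partial)$,
with a transformation that takes at most quadratic time.
\end{corollary}

The known failure of simulation under addition of rules \citep[Theorem 10]{sdl} uses an addition containing a strict loop.
The next result shows that the failure begins with a single rule of any form that is not equivalent to a fact.

\begin{theorem}\label{thm:rules}
Let $\rho$ be a rule in which no proposition occurs twice.
Consider the class consisting of the empty addition and the addition of $\rho$, with a fresh label.
If $\rho$ is strict and has an empty body, then $\DL(\pl)$ simulates $\DL(\partial)$ with respect to this class.
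Otherwise, some non-recursive theory in $\DL(\partial)$ has no positive simulation in $\DL(\pl)$ with respect to this class.
\end{theorem}

\subsection{Size of Simulations}

When $+\Delta q$ holds, $T(D)$ strictly derives both $\yes_q$ and $\neg\yes_q$.
This is permitted by the definition of simulation, and it does no harm in a paraconsistent logic.
Nevertheless, one may prefer to avoid it.
Call a theory \emph{strictly consistent} if it has no pair of consequences $+\Delta q$ and $+\Delta\non q$.
A simulation $D'$ of $D$ \emph{preserves consistency} if, for every modular set of facts $A$,
the theory $D'+A$ is strictly consistent whenever $D+A$ is.
Such simulations exist, and their worst-case size is $\Theta(|D|^2)$.

\begin{theorem}\label{thm:size}
With respect to addition of facts,
\begin{itemize}
\item every theory $D$ in $\DL(\partial)$ has a consistency-preserving simulation in $\DL(\pl)$, computable in time $O(|D|^2)$;
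\item for every $n\ge1$ there is a non-recursive theory $D_n$ in $\DL(\partial)$, of size $O(n)$,
such that every consistency-preserving positive simulation of $D_n$ in $\DL(\pl)$ has at least $n(n+1)$ rules.
\end{itemize}
\end{theorem}

Thus no linear transformation can avoid auxiliary contradictions.
The proof is in Appendix~\ref{app:size}.
The upper bound uses Berkowitz's slice functions and pseudo-complements (see \citealp{Wegener85}).
The lower bound counts alternations along a chain of inputs, in the spirit of \citet{Markov58}.

\subsection{Theories with Variables}\label{sec:fo}

We now allow literals whose arguments are variables and constants.
A theory is \emph{range-restricted} if its facts are variable-free and every variable in the head of a rule occurs in the body.
As in \citet{sdl}, a theory stands for its variable-free instances over its constants,
and two instances are related by $>$ exactly when their rules are.

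If the constants are fixed in advance, Theorem~\ref{thm:main} applies to the instantiated theory.
It would be preferable to transform the rules once, for all data.
We call a simulation \emph{uniform} if it is correct for every finite set of added facts over the predicates of $D$,
including facts with new constants.
This cannot be achieved in general, even for the stratified theories of \citet{Tach12}.

\begin{theorem}\label{thm:fo-no}
There is a non-recursive, range-restricted theory in $\DL(\partial)$, consisting of six defeasible rules and no superiority statements,
that has no uniform positive simulation in $\DL(\pl)$.
\end{theorem}

The proof uses game trees, as do the separations of \citet{CH82} and \citet{Kolaitis91}, but it is self-contained.
The obstacle is symmetry among the constants, and it disappears when they are listed in some order.
An \emph{enumeration} of a set $C$ of distinct constants $c_1,\dots,c_n$ consists of the facts
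$\mi{dom}(c_i)$, $\mi{next}(c_i,c_{i+1})$, $\mi{first}(c_1)$ and $\mi{last}(c_n)$, over new predicates.
Let $w\ge1$ bound the arities in $D$ and the number of variables in each rule.

\begin{theorem}\label{thm:fo-yes}
From a range-restricted theory $D$ one can compute, in time $O(w|D|)$, a range-restricted theory $D'$ with the following property.
Let $A$ be a finite set of facts over the predicates of $D$,
let $C$ be a finite nonempty set containing the constants of $D+A$, and let $E$ be any enumeration of $C$.
Then $D+A$ in $\DL(\partial)$ and $D'+A+E$ in $\DL(\pl)$, both instantiated over $C$,
have the same consequences on the predicates of $D$, modulo tags.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:fo}.

\section{Conclusion and Future Work}\label{sec:conc}

We have shown that $\DL(\pl)$ simulates $\DL(\partial)$ with respect to addition of facts,
with linear size in general and with quadratic size when consistency must be preserved.
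Both bounds are tight.
Simulation fails under addition of rules.
Over unbounded data it fails without an enumeration of the constants, and succeeds with one.

These results concern expressiveness, and we make no claim about running times on large data.
The transformed theory represents the negative conclusions of $\DL(\partial)$ by positive ones,
so a bottom-up evaluation will still generate them.
It would be useful to identify broad classes of theories with variables for which neither these conclusions nor an enumeration is needed.

\appendix

\section{Relative Expressiveness}\label{app:exp}

In a theory of $\DL(\pl)$, we call a literal $q$ \emph{potential}, \emph{proved} or \emph{refuted}
when $+\lambda q$, $+\pl q$ or $-\pl q$, respectively, is a consequence.
We begin with some elementary properties.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\rm(a)] The tag $\pl$ is coherent.
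\item[\rm(b)] The $-\Delta$ consequences are unchanged if the condition $q\notin F$ is replaced by ``not $+\Delta q$''.
Hence two theories that differ only in their facts, and have the same $+\Delta$ consequences, have the same consequences.
\item[\rm(c)] In both logics, a rule $\to q$ can be replaced by the fact $q$,
and a literal that is a fact can be deleted from rule bodies, without changing the consequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a derivation of $+\pl$ conclusions, consider the first literal $q$ that is also refuted.
Then $-\Delta q$ holds, so $q$ was proved by clause (2), and (2.2) of $-\pl$ fails.
If $q$ is refuted by (2.1), the rule used in (2.1) of $+\pl$ is discarded.
If $q$ is refuted by (2.3) using $s$, the rule that overrides $s$ in (2.3) of $+\pl$ is discarded.
In both cases an earlier literal of the derivation is refuted, a contradiction.

(b) The new condition implies the old one.
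Conversely, every literal that receives $-\Delta$ under the old rule satisfies the new condition, by coherence of $\Delta$.
The second statement follows because only the $\Delta$ rules mention facts.

(c) The rule $\to q$ and the fact $q$ have the same effect on the $\Delta$ rules.
Given $+\Delta q$, all other conclusions about $q$ and $\non q$ are determined by clauses (1) and (2.2).
A fact has every positive conclusion and no negative one,
so it does not affect whether a rule is applicable or discarded.
\end{proof}

\begin{lemma}\label{lem:horn}
Let a theory contain a definite program $H$, written as defeasible rules.
Divide the atoms of $H$ into inputs, which are not heads in $H$, and internal atoms.
Suppose the theory has no other rule or fact for an internal atom or its complement,
and that the same set $I$ of inputs is both the set of potential inputs and the set of proved inputs.
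Then an internal atom is potential iff it is proved iff it is in the least model of $H\cup I$.
If, moreover, $H$ is acyclic and all inputs outside $I$ are refuted,
then every internal atom outside that model is refuted.
\end{lemma}

\begin{proof}
For an internal atom, clause (1) of $+\lambda$ and $+\pl$ is false, while the clauses concerning its complement are true.
Both inference rules reduce to (2.1), which generates the least model.
The last statement follows by induction along the acyclic order:
an internal atom has $-\Delta$, and if it is false then each of its clauses has a false, hence refuted, body atom.
\end{proof}

We treat the outputs in a more general form, which is needed again in Appendix~\ref{app:size}.
Given $m\ge0$ and auxiliary atoms $w_q^j$, the \emph{output rules of height $m$} are
\[
b_q^j:\ \val_q,w_q^j\Rightarrow q\quad(0\le j\le m),
\qquad\qquad c_q:\ \val_q,u\Rightarrow q,
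\]
with the acyclic superiority relation
\[
b_q^0>a_{\non q},\qquad b_q^{j+1}>b_{\non q}^{j}\ \ (j<m),\qquad c_q>a_{\non q},\qquad c_q>b_{\non q}^j\ \ (j\le m).
\]
Part 6 of $T(D,H)$ is the case $m=0$, $w_q^0=\val_q$.
In the next two lemmas $D'$ contains part 1 and the output rules of height $m$.
It has no other facts, rules or superiority statements for the literals of $L$, or for $\str_q$, $u$ and their complements.
All statements refer to $D'+A$, for a fixed $A\subseteq L$.

\begin{lemma}\label{lem:base}
The literals of $L$ with $+\Delta$ and $-\Delta$ are $\Delta^+_A$ and $\Delta^-_A$.
If $\str_q$ is proved then $q\in\Delta^+_A$, and if $q\in\Delta^-_A$ then $\str_q$ is refuted.
The atom $u$ is not potential, not proved and not refuted.
\end{lemma}

\begin{proof}
The only strict rule for $q$ is $a_q$, and the strict rules for $\str_q$ have the bodies of $R_s[q]$.
Substituting the $\Delta$ conditions for $\str_q$ into those for $q$ gives the conditions for $q$ in $D+A$.
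The first statement follows by induction on derivations.

The defeater $\leadsto\neg\str_q$ is $\lambda$-applicable and no rule is superior to it.
So $\str_q$ is proved iff $+\Delta\str_q$, and refuted iff $-\Delta\str_q$.
The former implies $+\Delta q$, and the latter is implied by $-\Delta q$.
Finally, each of $+\lambda u$, $+\pl u$ and $-\pl u$ could only be inferred from itself.
\end{proof}

\begin{lemma}\label{lem:out}
Let $P_A,N_A$ satisfy {\rm(B2)--(B4)}.
Suppose there is $k\in\{0,\dots,m\}$ such that, for all $q$ and $j$,
\begin{enumerate}
\item[\rm(i)] $\val_q$ is proved iff $q\in P_A$, and refuted iff $q\in N_A$;
\item[\rm(ii)] $w_q^j$ is potential iff it is proved iff either $j<k$, or $j=k$ and $q\in P_A$.
\end{enumerate}
Then each $q\in L$ is proved iff $q\in P_A$, and refuted iff $q\in N_A$.
\end{lemma}

\begin{proof}
Suppose $q$ is proved.
Then $q\in\Delta^+_A$, or $\str_q$ is proved, or $\val_q$ is proved.
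In each case $q\in P_A$, by (B2), Lemma~\ref{lem:base} and (i).

Suppose $q\in P_A$. If $q\in\Delta^+_A$ then clause (1) proves $q$.
Otherwise $\non q\notin P_A$ by (B3), so $\non q\notin\Delta^+_A$ by (B2), and (2.2) holds.
The rules $b_q^0,\dots,b_q^k$ are $\pl$-applicable, so (2.1) holds.
Among the rules for $\non q$, the rule $a_{\non q}$ is overridden by $b_q^0$,
and $b_{\non q}^j$ is overridden by $b_q^{j+1}$ when $j<k$.
The rules $b_{\non q}^j$ with $j\ge k$ are not $\lambda$-applicable, by (ii).
Nor is $c_{\non q}$, since its body contains $u$.
Thus (2.3) holds and $q$ is proved.

Suppose $q\in N_A$.
Then $q\in\Delta^-_A$, and both $\str_q$ and $\val_q$ are refuted.
So $q$ is refuted by (1) and (2.1).

Suppose $q$ is refuted, so that $q\in\Delta^-_A$.
If (2.2) was used, then $q\in N_A$ by (B4).
If (2.1) was used, then $c_q$ is discarded.
If (2.3) was used with a rule $s$, then $s\ne c_{\non q}$ because $s$ is $\lambda$-applicable.
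Hence $c_q>s$, and again $c_q$ is discarded.
As $u$ is not refuted, $\val_q$ is, and so $q\in N_A$.
\end{proof}

Let $I_A=\{\yes_q\mid q\in\Delta^+_A\}\cup\{\no_q\mid q\in L\setminus\Delta^+_A\}$.
We say $H$ \emph{computes} a behaviour if, for every $A\subseteq L$,
the least model of $H\cup I_A$ contains $\pos_q$ iff $q\in P_A$, and contains $\ngt_q$ iff $q\in N_A$.

\begin{proposition}\label{prop:real}
If $H$ computes a behaviour that satisfies {\rm(B2)--(B4)}, then $T(D,H)$ realizes it.
\end{proposition}

\begin{proof}
Fix $A\subseteq L$.
The strict conclusions about $L$ are given by Lemma~\ref{lem:base}.

Since $\neg\yes_q$ is a fact, (2.2) of $+\lambda$ and $+\pl$ fails for $\yes_q$.
Hence $\yes_q$ is potential iff it is proved iff $+\Delta\yes_q$ holds, that is, iff $q\in\Delta^+_A$.

We always have $-\Delta\no_q$.
If $q\in\Delta^+_A$ then $+\Delta\neg\no_q$ holds, so $\no_q$ is refuted and is neither potential nor proved.
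Otherwise $\no_q$ is potential and proved, because its rule has an empty body and overrides the only opposing rule.

By Lemma~\ref{lem:horn} with $I=I_A$, the atom $\pos_q$ is potential iff it is proved iff $q\in P_A$.
The same holds for $\ngt_q$ and $N_A$.

Since $u$ is not potential, $\val_q$ is potential iff $q\in P_A$.
It is proved iff $\pos_q$ is proved and $\ngt_q$ is not potential.
As $P_A\cap N_A=\emptyset$, this also means $q\in P_A$.
For its refutation, clause (1) holds, (2.1) fails because $u\Rightarrow\val_q$ is not discarded, and (2.2) fails.
Clause (2.3) holds iff $\ngt_q$ is potential, that is, iff $q\in N_A$.
Lemma~\ref{lem:out} now applies with $m=k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_A$ and $N_A$ be the literals of $L$ with $+\partial$ and $-\partial$ in $D+A$.
Condition (B2) follows from the clauses (1) and coherence, (B3) from consistency, and (B4) from clause (2.2) of $-\partial$.
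By Lemma~\ref{lem:basic}(b), the least model of $H_D\cup I_A$ contains $\nd_q$ iff $q\in\Delta^-_A$.
Given this, the definitions of $\pos_q$ and $\ngt_q$ are exactly the inference rules for $+\partial q$ and $-\partial q$.
So $H_D$ computes this behaviour, and $T(D)$ realizes it by Proposition~\ref{prop:real}.

A modular set of facts may also mention propositions outside $\Sigma(D)$.
These occur in neither $D$ nor $T(D)$, and do not affect other propositions.
In both logics, a literal over them has the positive conclusions if it is an added fact, and the negative ones otherwise.
The time bound was observed in Section~\ref{sec:trans}.
This proves the first part.

For the second part, let $D$ consist of
\[
a\to b\qquad b\to a\qquad \Rightarrow c\qquad a\Rightarrow\neg c .
\]
In $\DL(\pl)$ the literal $c$ is proved from $D$, where $a$ is not potential, but it is not proved from $D+\{a\}$.
Suppose $D'$ in $\DL(\partial)$ positively simulates $D$.
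Then $D'+\{a\}$ derives $+\Delta b$ and $D'+\{b\}$ derives $+\Delta a$.

We claim that $D'$ derives neither $-\Delta a$ nor $-\Delta b$.
Otherwise, cut a derivation at the first occurrence of either.
By symmetry, assume it ends in $-\Delta a$ and does not contain $-\Delta b$.
The only inference of $\DL(\partial)$ that an added fact $b$ invalidates is that of $-\Delta b$.
So this is also a derivation from $D'+\{b\}$, contradicting coherence.

By the claim, every derivation from $D'$ is a derivation from $D'+\{a\}$.
In particular $+\partial c$ is a consequence of $D'+\{a\}$, which contradicts the simulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose $D'$ realizes the behaviour.
If $\Delta^+_A=\Delta^+_{A'}$, then each of $D'+A$ and $D'+A'$ strictly derives all facts of the other.
They therefore have the same $+\Delta$ consequences, including the auxiliary ones,
and (B1) follows from Lemma~\ref{lem:basic}(b).
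Conditions (B2)--(B4) follow from clauses (1) and (2.2) and the coherence and consistency of $\pl$.

Conversely, assume (B1)--(B4).
For each $A\subseteq L$, let $H$ contain the clause $\pos_q\leftarrow I_A$ for every $q\in P_A$,
and the clause $\ngt_q\leftarrow I_A$ for every $q\in N_A$.
(A tabulation of this kind was suggested, without proof, for the conventional logics by \citealp{Maher12}.)
We have $I_{A'}\subseteq I_A$ only if $\Delta^+_{A'}=\Delta^+_A$.
So $H$ computes the behaviour, by (B1), and Proposition~\ref{prop:real} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
The inference rules of these logics are listed in \citet[Section 2]{Maher12}.
Their main tags have the clauses (1) and (2.2) of $\partial$, and are coherent and consistent, so (B2)--(B4) hold.
All their inference rules, including those for the support tags, are positive Boolean conditions on earlier conclusions,
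and only the $\Delta$ rules mention facts.
Once the conditions on rule bodies are named, each literal, rule and pair of opposing rules contributes a bounded number of subformulas.
The encoding of Section~\ref{sec:trans} therefore takes quadratic time,
and both parts of the proof of Theorem~\ref{thm:main} apply.
\end{proof}

For additions of rules we use the following property of $\DL(\pl)$.

\begin{lemma}\label{lem:idle}
Let $\rho$ be a rule with a fresh label.
If the head of $\rho$ is not proved from $D'+\rho$, then every literal proved from $D'+\rho$ is proved from $D'$.
\end{lemma}

\begin{proof}
The head of $\rho$ is not strictly derived, so the two theories have the same $+\Delta$ consequences.
Hence every literal potential in $D'$ is potential in $D'+\rho$.
Consider a derivation of $+\pl$ conclusions from $D'+\rho$.
It does not contain the head of $\rho$, so it never uses $\rho$ in (2.1) or as an overriding rule.
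Every opposing rule that must be overridden in $D'$ must also be overridden in $D'+\rho$.
So it is a derivation from $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
The first statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(c).
For the second, let $h$ be the head of $\rho$ and let $e$ be a new proposition.
Adapting Example~\ref{ex:amb}, let $D$ consist of
\[
\Rightarrow b\quad(b\in B(\rho))\qquad\quad \Rightarrow\non h\qquad\quad \Rightarrow e\qquad\quad \non h\Rightarrow\neg e .
\]
Every literal has $-\Delta$ in both $D$ and $D+\rho$.
Indeed, only $\rho$ can be strict, and then its body contains a literal with no strict rule.
In $D$ we have $+\partial\non h$, so $+\partial e$ is not a consequence.
In $D+\rho$ the rule $\rho$ is applicable, which gives $-\partial\non h$ and hence $+\partial e$.
We do not obtain $+\partial h$, because $\Rightarrow\non h$ is not overridden.
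The addition is modular, since all its propositions occur in $D$.
So for a positive simulation $D'$, the theory $D'+\rho$ would prove $e$ but not $h$, while $D'$ would not prove $e$.
This contradicts Lemma~\ref{lem:idle}.
\end{proof}

\section{Size of Simulations}\label{app:size}

To preserve consistency we must do without part 3 of the transformation.
Let $K=L\setminus\Delta^+_A$ be the set of $q$ for which $\no_q$ is proved.
If $|K|=k$, then $q\notin K$ iff $|K\setminus\{q\}|\ge k$, and the latter condition is monotone in $K$.
This is Berkowitz's pseudo-complement.
We need it for all $q$ and $k$ at once.

\begin{lemma}\label{lem:count}
Let $m=|L|\geq 1$.
In time $O(m^2)$ one can construct an acyclic definite program with inputs $\no_q$
and atoms $t_j$ $(0\le j\le m+1)$ and $\yes_q^j$ $(0\le j\le m)$ with the following property.
On input $\{\no_q\mid q\in K\}$, for any $K\subseteq L$, its least model contains $t_j$ iff $|K|\ge j$,
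and contains $\yes_q^j$ iff $|K\setminus\{q\}|\ge j$.
\end{lemma}

\begin{proof}
It suffices to give a circuit of binary $\wedge$ and $\vee$ gates and constants.
Represent a number $x\le a$ by the list $x_1,\dots,x_a$, where $x_i$ means $x\ge i$.
We take $x_0$ to be true and entries past the end to be false.

Lists of lengths $a\ge b$, both powers of two, can be added with $O(a(1+\log b))$ gates by the merge of \citet{Batcher68}.
If $b=1$, the sum $z=x+y$ is given by $z_i=x_i\vee(x_{i-1}\wedge y_1)$.
Otherwise, recursively add the odd-indexed sublists to get $o=\lceil x/2\rceil+\lceil y/2\rceil$,
and the even-indexed sublists to get $e=\lfloor x/2\rfloor+\lfloor y/2\rfloor$.
Since $e\le o\le e+2$, we have $z_{2i}=o_{i+1}\vee e_i$ and $z_{2i+1}=o_{i+1}\wedge e_i$.
Each of the $1+\log_2 b$ levels of recursion uses $O(a)$ gates.

Pad the inputs with false values to a power of two $M<2m$, and place them at the leaves of a complete binary tree.
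For each node compute the number of true inputs below it, by adding the numbers of its children.
Then compute the number of true inputs not below it, as a list of length $M$.
This is $0$ at the root.
At any other node it is the number not below the parent plus the number below the sibling.
A node with $2^i$ leaves costs $O(M(1+i))$ gates, and there are $M/2^i$ such nodes.
The total is $O(M^2\sum_i(1+i)2^{-i})=O(m^2)$.
The first number at the root gives the $t_j$, and the second number at leaf $q$ gives the $\yes_q^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, upper bound]
We may assume $D$ is nonempty. Let $m=|L|$.
For $0\le j\le m$, let $H^j$ be a copy of $H_D$ in which every atom except the $\no_q$ carries the superscript $j$.
The theory $D'$ consists of the following, for $q\in L$ and $0\le j\le m$:
\begin{itemize}
\item parts 1 and 2 of Section~\ref{sec:T};
\item the program of Lemma~\ref{lem:count} and the programs $H^j$, as defeasible rules;
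\item the rules $t_{j+1}\Rightarrow w_q^j$ and $t_j,\pos_q^j\Rightarrow w_q^j$;
\item the rules
\[
t_j,\pos_q^j\Rightarrow g_q^j\qquad t_j,u\Rightarrow g_q^j\qquad
\ngt_q^j\leadsto\neg g_q^j\qquad t_{j+1}\leadsto\neg g_q^j\qquad g_q^j\Rightarrow\val_q;
\]
\item the output rules of height $m$.
\end{itemize}
This takes time $O(m|D|+m^2)=O(|D|^2)$.
The only auxiliary literals with strict rules are $\str_q$ and $\neg\no_q$, and there are no auxiliary facts.
Together with Lemma~\ref{lem:base}, this shows that consistency is preserved.

Fix $A\subseteq L$, let $P_A,N_A$ be as in the proof of Theorem~\ref{thm:main}, and let $k=|L\setminus\Delta^+_A|$.
As in Proposition~\ref{prop:real}, $\no_q$ is potential and proved if $q\notin\Delta^+_A$,
and is refuted and not potential otherwise.
Apply Lemma~\ref{lem:horn} to the definite program formed by the second and third items above.
Its atoms are potential iff proved, $t_j$ is proved iff $j\le k$, and $\yes_q^k$ is proved iff $q\in\Delta^+_A$.
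The copy $H^k$ thus receives the correct inputs.
So $\pos_q^k$ is proved iff $q\in P_A$, and $\ngt_q^k$ is proved iff $q\in N_A$.
The rules for $w_q^j$ now give condition (ii) of Lemma~\ref{lem:out}.

If $j>k$, then $t_j$ is refuted, by the last part of Lemma~\ref{lem:horn} applied to the counting program.
Hence $g_q^j$ is refuted by (2.1).
If $j<k$, then $t_{j+1}$ is potential, and $g_q^j$ is refuted by (2.3).
By coherence, none of these atoms is proved.
For $j=k$, the atom $t_k$ is proved and $t_{k+1}$ is not potential.
The argument for $\val_q$ in Proposition~\ref{prop:real} then shows that $g_q^k$ is proved iff $q\in P_A$, and refuted iff $q\in N_A$.
In $D'$ the atom $\val_q$ is unopposed, so it is proved iff some $g_q^j$ is proved, and refuted iff all of them are refuted.
This gives condition (i), and Lemma~\ref{lem:out} applies.
Facts outside $\Sigma(D)$ are treated as in the proof of Theorem~\ref{thm:main}.
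\end{proof}

The lower bound rests on the following observation.

\begin{lemma}\label{lem:shrink}
If $x$ is potential in a theory $G$, and $G+\{x\}$ is strictly consistent,
then every literal potential in $G+\{x\}$ is potential in $G$.
\end{lemma}

\begin{proof}
We first show, by induction on derivations, that each $q$ strictly derived from $G+\{x\}$ is potential in $G$.
This holds for the facts, including $x$.
Suppose $q$ is derived by a strict rule, whose body is potential in $G$ by induction.
By strict consistency $+\Delta\non q$ is not a consequence of $G+\{x\}$, and so it is not a consequence of $G$.
Hence $q$ is potential in $G$.

Now use induction on $+\lambda$ derivations from $G+\{x\}$.
Clause (1) has just been dealt with.
An application of clause (2) remains valid in $G$, because $G$ has no additional $+\Delta$ consequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, lower bound]
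Let $e_j$ denote the literal $e$ for even $j$ and $\neg e$ for odd $j$.
The theory $D_n$ has the rule $r_0:\ \Rightarrow e$ and, for $1\le j\le n$, the rules
\[
\Rightarrow x_j\qquad x_j\to z_j\qquad \Rightarrow\neg z_j\qquad r_j:\ z_j\Rightarrow e_j
\qquad e\Rightarrow p_j\qquad \neg e\Rightarrow\neg p_j
\]
with $r_j>r_{j-1}$.
For $0\le i\le n$ let $A_i=\{x_1,\dots,x_i\}$.

In $D_n+A_i$ the literals $x_j,z_j$ with $j\le i$ have $+\Delta$, and all others have $-\Delta$.
So this theory is strictly consistent.
It derives $+\partial x_j$ for all $j$.
It derives $+\partial z_j$ for $j\le i$, and $-\partial z_j$ for $j>i$ because of the rule $\Rightarrow\neg z_j$.
Thus $r_0,\dots,r_i$ are applicable and the other $r_j$ are discarded.
Each applicable $r_j$ opposing $e_i$ has $j<i$ and is overridden by $r_{j+1}$, so $+\partial e_i$ holds.
Any rule superior to $r_i$ is discarded, so $-\partial\non e_i$ holds.
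Consequently, for every $j$, we obtain $+\partial p_j$ when $i$ is even and $+\partial\neg p_j$ when $i$ is odd.

Let $D'$ be a consistency-preserving positive simulation, and let $\Lambda_i$ be the set of literals potential in $D'+A_i$.
For $i<n$ the literal $x_{i+1}$ is proved, hence potential, in $D'+A_i$.
Lemma~\ref{lem:shrink} gives
\[
\Lambda_0\supseteq\Lambda_1\supseteq\dots\supseteq\Lambda_n .
\]
Extend the superiority relation of $D'$ to a linear order on its rules, and fix $j$.
Let $\ell_i$ be $p_j$ for even $i$ and $\neg p_j$ for odd $i$.
In $D'+A_i$ this literal is proved but not strictly derived, so it is proved by clause (2).
Let $s_i$ be the greatest rule with head $p_j$ or $\neg p_j$ whose body lies in $\Lambda_i$.
It exists by (2.1).
Its head is $\ell_i$, since otherwise (2.3) would give a greater rule for $\ell_i$ whose body is proved, and so lies in $\Lambda_i$.

The sequence $s_0,\dots,s_n$ is non-increasing because the sets $\Lambda_i$ are.
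Consecutive terms have different heads, so it is strictly decreasing.
Hence $D'$ has at least $n+1$ rules with head $p_j$ or $\neg p_j$.
Summing over $j$ gives $n(n+1)$ rules.
\end{proof}

\section{Theories with Variables}\label{app:fo}

Fix a theory $D'$ in $\DL(\pl)$, not necessarily range-restricted,
and let $v\ge1$ bound the number of variables in each of its rules.
We consider finite rooted trees whose nodes are constants not occurring in $D'$.
A tree $X$ is identified with the set of facts $\mi{node}(c)$ and $\mi{edge}(c,c')$ describing it,
with edges directed from parent to child.
A literal or rule instance is \emph{over $X$} if each of its constants is a node of $X$ or occurs in $D'$.
Let $\Delta_X$ and $\Lambda_X$ be the sets of strictly derived and of potential literals of $D'+X$.
Clearly $X\subseteq Y$ implies $\Delta_X\subseteq\Delta_Y$.

\begin{lemma}\label{lem:copy}
Suppose some node of $Y$ has $v+1$ children whose subtrees are isomorphic, and $X$ is obtained by deleting one of these subtrees.
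\begin{enumerate}
\item[\rm(a)] Every literal over $X$ that is in $\Delta_Y$ is in $\Delta_X$.
\item[\rm(b)] Suppose an instance over $Y$ of a rule $s$ has its head over $X$ and its body in $\Lambda_Y$.
Then $s$ has an instance over $X$ with the same head and with its body in $\Lambda_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $\Delta_Y$, and then $\Lambda_Y$, in rounds, making all available inferences in each round.
Exchanging two of the $v+1$ subtrees fixes the constants of $D'$ and preserves the set of facts.
It therefore preserves every round of both computations.

Consider a rule instance over $Y$ whose head is over $X$.
It mentions at most $v$ nodes.
If it mentions the deleted subtree, then one of the other $v$ subtrees is not mentioned, and we exchange these two.
In either case we obtain an instance over $X$ of the same rule, with the same head,
whose body literals enter $\Delta_Y$ and $\Lambda_Y$ in the same rounds as before.

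Part (a) follows by induction on rounds, since a fact of $D'+Y$ that is over $X$ is a fact of $D'+X$.
A second induction shows that every literal over $X$ in $\Lambda_Y$ is in $\Lambda_X$.
Here clause (1) is handled by (a), clause (2.1) by the exchange, and clause (2.2) by $\Delta_X\subseteq\Delta_Y$.
One more exchange gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo-no}]
Let $D$ consist of
\[
\begin{array}{lcr}
\mi{node}(U)\Rightarrow p_1(U) &\qquad& \mi{edge}(U,V)\Rightarrow\neg p_1(U)\\
\mi{node}(U)\Rightarrow p_2(U) && \mi{edge}(U,V),\,p_1(V)\Rightarrow\neg p_2(U)\\
\mi{node}(U)\Rightarrow p_3(U) && \mi{edge}(U,V),\,p_2(V)\Rightarrow\neg p_3(U)
\end{array}
\]
When a tree is added, a node $c$ has $+\partial p_1(c)$ if it is a leaf,
$+\partial p_2(c)$ if none of its children is a leaf,
and $+\partial p_3(c)$ if each of its children has a child that is a leaf.
In the remaining cases these literals have $-\partial$.

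Suppose $D'$ is a uniform positive simulation of $D$, and take $v$ as above.
A \emph{twig} is a node whose only child is a leaf.
A \emph{bare branch} is a node with $v$ twigs as its children.
A \emph{full branch} is a node with $v$ twigs and one leaf as its children.
Define trees $X_0\subset X_1\subset X_2\subset X_3$ with a common root $c$:
\begin{itemize}
\item in $X_0$ the children of $c$ are $v$ full branches;
\item $X_1$ adds a bare branch $x$ as a child of $c$;
\item $X_2$ adds a leaf $y$ as a child of $x$;
\item $X_3$ adds a leaf as a child of $y$.
\end{itemize}
Then $+\partial p_3(c)$ is a consequence of $D+X_0$ but not of $D+X_1$.
We obtain a contradiction by showing that every literal proved from $D'+X_0$ is proved from $D'+X_1$.

Write $\Delta_i,\Lambda_i$ for the closures of $D'+X_i$, so that $\Delta_0\subseteq\Delta_1\subseteq\Delta_2\subseteq\Delta_3$.
The tree $X_2$ is $X_0$ with one more full branch, and $X_3$ is $X_1$ with one more twig below $x$.
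So Lemma~\ref{lem:copy} applies to $(X_0,X_2)$ and to $(X_1,X_3)$.
By part (a), $\Delta_0$ and $\Delta_1$ agree on literals over $X_0$,
and $\Delta_1$ and $\Delta_2$ agree on literals over $X_1$.
By the latter, every $+\lambda$ derivation from $D'+X_1$ is one from $D'+X_2$.
Hence $\Lambda_1\subseteq\Lambda_2$.

Now consider a step inferring $+\pl q$ in a derivation from $D'+X_0$, and assume the earlier steps are valid in $D'+X_1$.
Clauses (1), (2.1) and (2.2) carry over, since $\Delta_0$ and $\Delta_1$ agree on $q$ and $\non q$.
For (2.3), take an instance over $X_1$ of a rule $s$, with head $\non q$ and with body in $\Lambda_1\subseteq\Lambda_2$.
By part (b), $s$ has an instance over $X_0$ with head $\non q$ and body in $\Lambda_0$.
The given step overrides that instance by an applicable instance of some rule $t>s$.
This instance of $t$ is superior to every instance of $s$, so (2.3) also holds in $D'+X_1$.
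\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo-yes}]
We lift the construction of Section~\ref{sec:trans}.
Now $q$ ranges over the predicates of $D$ and their negations,
and each auxiliary symbol with subscript $q$ is a predicate of the same arity as $q$.

Let $r$ be a rule with head $q(\vec\tau)$ and variables $\vec V$, and let $\vec U$ be new variables.
For a body literal $a=q'(\vec\sigma)$ write $\pos_a$ for $\pos_{q'}(\vec\sigma)$, and similarly for $\ngt_a$ and $\nd_a$.
Define
\[
\app_r(\vec U)\leftarrow\exists\vec V\Bigl(\vec U=\vec\tau\wedge\bigwedge_{a\in B(r)}\pos_a\Bigr),
\qquad
\dis_r(\vec U)\leftarrow\forall\vec V\Bigl(\vec U\ne\vec\tau\vee\bigvee_{a\in B(r)}\ngt_a\Bigr).
\]
In the definition of $\nd_q(\vec U)$, the conjunct for $r$ becomes
$\forall\vec V(\vec U\ne\vec\tau\vee\bigvee_{a\in B(r)}\nd_a)$.
The definitions of $\pos_q$ and $\ngt_q$ are unchanged, with argument $\vec U$ throughout.
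Thus $\app_r(\vec c)$ says that some instance of $r$ with head $q(\vec c)$ is applicable,
and $\dis_r(\vec c)$ says that all such instances are discarded.
Superiority does not depend on the instance.
Hence, with quantifiers ranging over $C$, these definitions give the same $\nd$, $\pos$ and $\ngt$ atoms
as the program of Section~\ref{sec:trans} for the instantiation of $D$.

We turn the definitions into definite clauses by naming subformulas.
Conjunction, disjunction and existential quantification are immediate.
Comparisons of tuples reduce to comparisons of their components.
Equality is defined by $\mi{eq}(U,U)\leftarrow\mi{dom}(U)$,
and inequality is the union of the transitive closure of $\mi{next}$ with its converse.
A universal quantifier is evaluated by scanning the enumeration,
as is usual on ordered structures (cf.\ \citealp{Immerman86}).
For $\varphi(\vec W)=\forall V\,\psi(\vec W,V)$ we take a new predicate $h$ and the clauses
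\begin{align*}
h(\vec W,V)&\leftarrow\mi{first}(V),\ \psi(\vec W,V)\\
h(\vec W,V')&\leftarrow h(\vec W,V),\ \mi{next}(V,V'),\ \psi(\vec W,V')\\
\varphi(\vec W)&\leftarrow h(\vec W,V),\ \mi{last}(V).
\end{align*}
By induction on $i$, the atom $h(\vec c,c_i)$ is derivable iff $\psi(\vec c,c_1),\dots,\psi(\vec c,c_i)$ all are.
So the resulting program $H$, together with $E$, computes the least solution of the definitions.

Let $D'$ consist of parts 1--6 of Section~\ref{sec:T} with this $H$.
A strict rule $B\to q(\vec\tau)$ of $D$ becomes $B\to\str_q(\vec\tau)$.
In the other rules outside $H$, every symbol except $u$ takes the argument $\vec U$,
and the fact $\neg\yes_q$ becomes the rule $\to\neg\yes_q(\vec U)$.
Finally, add $\mi{dom}(Z)$ to the body of each rule, for every variable $Z$ of that rule.
Then $D'$ is range-restricted, and it does not depend on $A$, $C$ or $E$.
It arises from $O(|D|)$ atom occurrences, each contributing $O(w)$ symbols.

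Instantiate $D'+A+E$ over $C$.
By Lemma~\ref{lem:basic}(c) we may delete the $\mi{dom}$ atoms from all bodies,
and turn the rules for $\neg\yes_q$ back into facts.
Superiority between instances whose heads are not complementary has no effect.
What remains is the construction of Section~\ref{sec:T} for the instantiations of $D$ and $H$, together with $A$ and $E$.
Here $L$ is the set of all literals over $C$ and the predicates of $D$;
the proofs in Appendix~\ref{app:exp} do not require that each of these occurs in the instantiation of $D$.
The atoms for $\mi{first}$, $\mi{next}$ and $\mi{last}$ are further inputs in Lemma~\ref{lem:horn},
and each is potential iff it is proved iff it is in $E$.
The proof of Proposition~\ref{prop:real} therefore applies, and gives the stated equality of consequences.
\end{proof}

\end{document}
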